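# Toric degenerations of Borel orbit closures in spherical varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alexeev and Brion proved that affine and polarized projective spherical varieties degenerate to toric varieties. We prove the same for every Borel orbit closure of maximal rank in such a variety, and show that the statement fails when the rank drops by one. The proof rests on a general criterion for finite generation of value semigroups.

## 1. Introduction

We work over ℂ. Let G be a connected reductive group, B = TU a Borel subgroup, W the Weyl group and Φ the root system. Toric varieties are irreducible and normal.

For an irreducible B-variety Y, let Λ(Y) be the lattice of weights of B-eigenfunctions in ℂ(Y), and let rk Y be its rank. A B-orbit closure Y in a spherical variety satisfies rk Y ≤ rk GY. It has *maximal rank* if equality holds.

**Previous results.** Caldero [C] constructed toric degenerations of Schubert varieties using the dual canonical basis. Alexeev and Brion [AB] deduced toric degenerations of spherical varieties. Other constructions for spherical varieties appear in [Ka, FFL]. An arbitrary polarized variety degenerates to a T-variety of complexity one, but not always to a toric variety [KMM].

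For multiplicity-free orbit closures, Brion [B1, B2] constructed degenerations inside flag varieties to *unions* of Schubert varieties. His results give normality of B-orbit closures of maximal rank that contain no G-orbit; see the correction in [B2]. He and Thomsen [HT] proved normality in group embeddings. To my knowledge, no irreducible toric limit was known in the generality below.

**Theorem A.** *Let Y be a B-orbit closure of maximal rank in a spherical G-variety X.*

1. *Let X be projective, with an ample G-linearized line bundle 𝓛. Then H⁰(X,𝓛ⁿ) → H⁰(Y,𝓛ⁿ) is onto for all n ≥ 0. The graded ring ⊕ₙH⁰(Y,𝓛ⁿ) has a T-stable filtration whose associated graded ring is the algebra of a finitely generated saturated monoid. Thus (Y,𝓛) degenerates to a ℚ-polarized toric variety in the sense of [AB].*
2. *Let X be affine. There is a flat T-equivariant affine family over 𝔸¹, trivial with fibre Y over 𝔸¹∖0, whose special fibre Y₀ is toric. Moreover ℂ[Y₀] ≅ ℂ[Y] as T-modules.*

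*In both cases Y is normal and has rational singularities.*

The case Y = X is the main theorem of [AB], and the case X = G/P is Caldero's theorem. Neither is used in the proof. The hypothesis holds for *all* B-orbit closures meeting the open orbit when that orbit has minimal rank [R]. Examples are horospherical varieties, reductive monoids, group compactifications, and embeddings of GL₂ₙ/Sp₂ₙ and E₆/F₄.

**Theorem B** (Section 2) is the main tool. Roughly, a full-rank valuation has a finitely generated saturated value semigroup whenever one distinguished lattice point is interior to the anticanonical Newton–Okounkov body. Earlier finite generation results use cluster structures [GHKK] or the minimal model program [LXZ, L].

**Theorem C.** *There is a projective spherical variety X and a B-orbit closure Y with GY = X and rk Y = rk X − 1, such that neither Y nor its normalization has a flat projective degeneration to a toric variety.*

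**Borrowed ideas.** The condition on x₁⋯x_ℓ in Corollary 2.3 comes from Knutson [Kn]. Lemma 2.2 is essentially Thurston's lemma on integral norms [T]. In Section 4, Step 2 is a PRV-type argument (compare [MPR]), and Step 5 adapts Mathieu's induction of canonical splittings [BK, Ch. 4]. Section 6 uses a partial version of Popov's contraction [P].

## 2. A criterion for finite generation

Let Z be a normal projective variety. Let t₁,…,tₙ be local coordinates at a smooth point of a variety birational to Z. Fix a total group order on ℤⁿ with ℕⁿ ≥ 0. The smallest exponent in a Taylor expansion defines a valuation v: ℂ(Z)\* → ℤⁿ.

Put ω = dlog t₁ ∧ ⋯ ∧ dlog tₙ, and let K be the divisor of ω on Z. Write H⁰(D) = {f : div f + D ≥ 0}. Let Γ be a finitely generated group of Weil divisors containing K and a very ample divisor. Set

M = Γ × ℤⁿ,  S = {(D, v(f)) : D ∈ Γ, 0 ≠ f ∈ H⁰(D)},  κ = (−K, 0).

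The semigroup S generates the group M. Let C ⊂ M_ℝ be the closed convex cone it spans.

**Theorem B.** *If κ is an interior point of C, then C is rational polyhedral and S = C ∩ M.*

We use reduction modulo p. This means spreading out finitely many data over a finitely generated ring and passing to a general geometric closed fibre. There we define Tr by Tr(f)ω = 𝒞(fω), where 𝒞 is the Cartier operator [BK, §1.3]. It has these properties:

- Tr(hᵖf) = h Tr(f).
- Tr(Σ c_b t^b) = Σ (c_{pb})^{1/p} t^b.
- On any open subset of Z, Tr maps sections of 𝒪(K + pD) to sections of 𝒪(K + D).

Let q = pᵉ. Writing f = h/k^q with h and k regular at the chosen point, we obtain

(2.1) v(f) = qa implies v(Trᵉ f) = a.

**Lemma 2.1.** *If b ∈ M is interior to C, then b − κ ∈ S.*

*Proof.* Write b = (D,a). Choose finitely many elements (D_j, v(f_j)) of S that generate the group M and span a cone C₀ with b in its interior. The semigroup S₀ they generate contains a translate of C₀ ∩ M. Hence qb − κ ∈ S₀ for all large q.

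Choose a basis (g_i) of H⁰(K + D) with distinct values. Reduce modulo p so that Z remains normal, K = div ω, f_j ∈ H⁰(D_j), the g_i remain a basis, and the values of the f_j and g_i are unchanged.

For large q = pᵉ, some monomial f in the f_j lies in H⁰(K + qD) and has value qa. Then Trᵉ f lies in H⁰(K + D) and has value a. So a = v(g_i) for some i, and this also holds in characteristic zero. ∎

**Lemma 2.2.** *A concave, positively homogeneous function g: M_ℝ → ℝ with g(M) ⊂ ℤ is the minimum of finitely many integral linear forms.*

*Proof.* Suppose g is differentiable at x, with differential λ. Choose b_k ∈ M with b_k/k → x. Supergradients at points tending to x tend to λ. So for e ∈ M, the integers g(b_k + e) − g(b_k) tend to λ(e), and λ is integral.

Since g is Lipschitz, only finitely many λ occur. Each satisfies g ≤ λ, with equality at the corresponding x. Such points x are dense. ∎

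*Proof of Theorem B.* If b ∈ C ∩ M, then b + κ is interior, so b ∈ S by Lemma 2.1.

Assume C ≠ M_ℝ. The function g(b) = max{s : b − sκ ∈ C} is finite, concave and positively homogeneous, and C = {g ≥ 0}. Let b ∈ M and let s < g(b) be an integer. Then b − sκ is interior, so s + 1 ≤ g(b) by Lemma 2.1. Hence g(b) ∈ ℤ, and Lemma 2.2 applies. ∎

On 𝔸^ℓ × (ℂ\*)^r, with coordinates x_i and y_j, put

θ = ∂_{x₁} ∧ ⋯ ∧ ∂_{x_ℓ} ∧ y₁∂_{y₁} ∧ ⋯ ∧ y_r∂_{y_r}.

**Corollary 2.3.** *Let Z° ≅ 𝔸^ℓ × (ℂ\*)^r be open in Z, and let m ≥ 1. Suppose a section σ of −mK_Z vanishes on every prime divisor outside Z°. Write σ = Fθᵐ on Z°, and suppose (x₁⋯x_ℓ)ᵐ is a vertex of the Newton polytope of F.*

*Then there is a total group order on monomials such that, for every open Z′ with Z° ⊂ Z′ ⊂ Z, the initial monomials of 𝒪(Z′) form a finitely generated saturated monoid.*

*Proof.* Choose the order so that the given vertex is the smallest monomial of F. Let each t_i be a coordinate or its inverse, whichever has positive exponent for this order. Let E be the sum of the prime divisors outside Z′, and take Γ to contain E.

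We have σ = ±φω⁻ᵐ, where φ = F/(x₁⋯x_ℓ)ᵐ. Since v(φ) = 0, we get mκ ∈ S.

Suppose a linear form λ is nonnegative on C and vanishes at κ. Let D ∈ Γ, and let h ≠ 0 be a section of 𝒪(D) on Z°∖{F = 0}. Then hφᵏ ∈ H⁰(D − kmK) for large k, so

λ(D, v(h)) ≥ 0.

Take D = 0 and h = x_i, y_j^{±1}, 1/F. These values span ℝⁿ as a convex cone, so λ vanishes on 0 × ℝⁿ. Since some h exists for each of D and −D, we get λ = 0. Thus κ is interior.

Finally 𝒪(Z′) = ⋃ₖ H⁰(kE) and (E,0) ∈ C. By Theorem B, the values on 𝒪(Z′) are the lattice points of the projection to ℝⁿ of C ∩ (ℝE × ℝⁿ). This projection is a rational polyhedral cone. ∎

## 3. Facts about spherical varieties

Let X be spherical, with open G-orbit O. For a simple root α, let P_α ⊃ B be the corresponding minimal parabolic subgroup. Fix a W-invariant rational scalar product on weights.

**(F1)** [K1, K3] The G-stable irreducible closed subvarieties of X are normal and spherical. The proper ones have rank less than rk X. Every B-orbit closure Y satisfies rk Y ≤ rk GY.

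**(F2)** [K3; B1, §1] We say α *raises* Y if P_αY ≠ Y. The dimension then increases by one, and there are two possibilities.

- *Type U:* the map P_α ×^B Y → P_αY is birational, Λ(P_αY) = s_αΛ(Y), and the open P_α-orbit consists of two B-orbits.
- *Otherwise:* the rank increases by one and α ∈ Λ(P_αY)_ℚ.

**(F3)** [K3] The group W acts transitively on the B-orbit closures of maximal rank that meet O, with Λ(w·Y) = wΛ(Y). The reflection s_α exchanges Y and P_αY in type U, and fixes the remaining elements of this set.

**(F4)** [K2, K3; K4, Theorem 1.3] Let X be affine, with ℂ[X] = ⊕V(λ) and Λ = Λ(X). A *tail* is an element λ + μ − ν with V(ν) ⊂ V(λ)V(μ). The tails generate the same cone as the simple roots Σ of a root system Φ_X in Λ_ℚ. Let W_X be its Weyl group. The stabilizer of X under (F3) is

W_(X) = {w ∈ W : wΛ = Λ and w|_Λ ∈ W_X}.

This is Knop's formula W_(X) = W_X ⋉ W_{P(X)}. For affine X, the group W_{P(X)} is the pointwise stabilizer of Λ.

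**(F5)** [R, Propositions 2.1, 2.2, 3.1 and §4.1] The orbit O = G/H has *minimal rank* if all its B-orbits have the same rank. It then has a unique closed B-orbit, from which all others are obtained by raising.

Moreover H⁰ = QᵘJ, where Q = QᵘL is parabolic and J ⊂ L is connected reductive. Each root of L restricts to a root of J. Over each root of J lies either one root (a *single*) or two orthogonal roots (a *pair*). In the second case the corresponding 𝔰𝔩₂ of J is diagonal in 𝔰𝔩₂ × 𝔰𝔩₂. The Weyl group of J preserves this distinction.

We also use an elementary observation.

**(F6)** For a connected solvable group, an invariant prime divisor in a variety of rank r has rank at least r − 1. Indeed, after normalization, the eigenfunctions of order zero along the divisor restrict to nonzero eigenfunctions.

## 4. Anticanonical sections in minimal rank

Let V be the simple G-module of highest weight 2ρ, the sum of the positive roots. Let ζ₀ ∈ V\* be a lowest weight vector. For a simple root α, with root subgroup u_α and representative ṡ_α, the representation theory of SL₂ gives

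(4.1) ṡ_α⁻¹u_α(−x)ζ₀ = c x²ζ₀ + (terms of lower degree in x), with c ≠ 0.

Let Z be a normal projective B-variety with open orbit Z°. A *marking* of Z consists of coordinates Z° ≅ 𝔸^ℓ × (ℂ\*)^r that are T-eigenfunctions, together with a linear map ζ ↦ σ_ζ from V\* to H⁰(Z, −2K_Z), such that:

- **(M1)** b·σ_ζ = (2ρ)(b) σ_{bζ} for all b ∈ B.
- **(M2)** Every σ_ζ vanishes on every prime divisor outside Z°.
- **(M3)** σ_{ζ₀} = Fθ², where (x₁⋯x_ℓ)² is a vertex of the Newton polytope of F.

**Proposition 4.1.** *Let X̄ be a projective spherical variety whose open orbit O has minimal rank. For every B-orbit in O, the normalization of its closure in X̄ has a marking.*

*Proof.* Steps 1–4 treat the closed orbit. Step 5 treats the others.

**Step 1: the closed orbit.** Let Z° = By be the closed orbit in O, let H = G_y, and let Z be the normalized closure. By (F5), we may assume that B ⊂ Q and that B ∩ J is a Borel subgroup of J.

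Move y by B so that B_y = T_y ⋉ U_y. Choose L ⊃ T and J = H⁰ ∩ L. Then T_J = (T_y)⁰ is a maximal torus of J, and U_y = Qᵘ(U ∩ J).

Let 𝔞 be the orthogonal complement of the cocharacters of T_J in the rational cocharacter space of T. A single root vanishes on 𝔞, since its coroot belongs to T_J. For a pair {β,β′}, the sum of the coroots belongs to T_J, while β − β′ is nonzero and vanishes on T_J. So β|_𝔞 and β′|_𝔞 are nonzero and are negative multiples of each other.

A *transversal* is a set Ψ consisting of one root from each positive pair. Write |Ψ| for the sum of its elements. For every transversal,

𝔟 = 𝔟_y ⊕ 𝔞_ℂ ⊕ ⨁_{β∈Ψ} 𝔤_β.

The positive roots of L that are negative on a fixed generic element of 𝔞 form a transversal Ψ₀. It equals Φ⁺ ∩ uΦ⁻ for some u in the Weyl group of L, so uρ = ρ − |Ψ₀|. With U_u = U ∩ uU⁻u⁻¹, we get an isomorphism

U_u × T/T_y → Z°, (g,t) ↦ gty.

Take a basis of characters as coordinates on T/T_y. On U_u, use a reduced word for u and write

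g u̇ = u_{α₁}(x₁)ṡ_{α₁} ⋯ u_{α_ℓ}(x_ℓ)ṡ_{α_ℓ}.

**Step 2: an eigenvector.** Let V_L ⊂ V be the L-module generated by the highest weight vector. The group Qᵘ acts trivially on it.

*Claim. There is a U_y-fixed vector z ∈ V_L on which T_y acts by 2uρ, and whose component of T-weight 2uρ is nonzero.*

The restriction χ of 2uρ to T_J is the sum of the positive single roots plus a character of J. Since the single roots are stable under the Weyl group of J, the weight χ is dominant. Let N be the simple J-module with lowest weight vector n₋ of weight −χ.

Let p ∈ (V_L)\* have weight −2uρ. Its orbit 𝓕 = L[p] is the flag variety of L. Let Ω be the closure of (B⁻ ∩ L)[p]. If there are e positive pairs and e₁ positive singles, then dim Ω = e. Both sides of the map

J ×^{B⁻∩J} Ω → 𝓕

therefore have dimension 2e + e₁.

The stabilizer of [p] in J contains T_J and lies in a Borel subgroup of L, so it is connected. Its roots are exactly the negative singles. Hence it lies in B⁻ ∩ J, and J[p] has dimension 2e + e₁. So the displayed map is birational.

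The span of Ω consists of ℂp and weight vectors of lower weight. The linear map from this span to N that sends p to n₋ and kills the other weights is (B⁻ ∩ J)-equivariant. It defines a J-invariant section of 𝒪(1) ⊗ N on J ×^{B⁻∩J} Ω.

This section descends to 𝓕 by birationality. By Borel–Weil, it is a J-linear map (V_L)\* → N sending p to n₋. Its transpose sends a highest weight vector of N\* to a U_y-fixed vector z with ⟨p,z⟩ ≠ 0. Since T_y normalizes U_y, we may project z to the T_y-eigenspace of weight 2uρ. This proves the claim.

**Step 3: the sections.** Let θ_y be the value of θ at y. Define

σ_ζ(by) = (2ρ)(b)⁻¹ ⟨ζ, bz⟩ (b_\*θ_y)².

This is well defined, because T_y acts on θ_y by |Ψ₀| = ρ − uρ. Property (M1) follows directly.

Write z = Σ z_μ as a sum of T-weight vectors. Then

F(g,t) = Σ_μ t^{μ−2uρ} ⟨ζ₀, g z_μ⟩.

The weight 2uρ is extremal, so 0 is a vertex of the convex hull of the t-exponents. By repeated use of (4.1), its coefficient ⟨ζ₀, g z_{2uρ}⟩ has lexicographically largest monomial (x₁⋯x_ℓ)². This proves (M3).

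**Step 4: the boundary.** Let D be a prime divisor outside Z°, with open B-orbit D°. The open set Z° ∪ D° is smooth.

The image of D in X̄ misses O, so rk D < rk Z by (F1). By the argument for (F6), Λ(D)_ℚ ⊂ Λ(Z)_ℚ, and some eigenfunction h vanishes on D. All weights in Λ(Z) are trivial on T_J. Hence T_J fixes a point d ∈ D°.

Since h is T_J-invariant, T_J acts trivially on the normal line to D at d. The fixed locus of T_J is therefore transverse to D at d. In Z° this fixed locus is Ty, because the roots in Ψ₀ are nontrivial on T_J. So d lies in the closure of Ty. Consequently there is a cocharacter ξ of T with

lim_{τ→0} ξ(τ)y ∈ D°.

Regard the σ_ζ as rational sections of the square of det T_Z(−log D). Let k be the least order of any of them along D. By (M1), at each point of D° some σ_ζ has local divisor exactly kD. To prove k ≥ 0, it is therefore enough to show that no σ_ζ has a pole along the curve ξ(τ)y.

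Let ξ′ be the projection of ξ to 𝔞. Choose a transversal Ψ whose roots are nonnegative on ξ′. The other positive roots of L are then nonpositive on ξ′.

Let θ_Ψ be the wedge of the vector fields given by the 𝔤_β for β ∈ Ψ and by a basis of 𝔞. These fields are tangent to D, so θ_Ψ is a regular logarithmic section. Up to a nonzero constant,

σ_ζ(ty) = Σ_μ ⟨ζ, z_μ⟩ t^{μ−2ρ+2|Ψ|} θ_Ψ(ty)².

Every exponent here is trivial on T_J. Every weight μ of V_L has the form 2ρ − Σ c_β β, where β runs over the positive roots of L and 0 ≤ c_β ≤ 2. Therefore

⟨μ − 2ρ + 2|Ψ|, ξ⟩ = 2Σ_{β∈Ψ}⟨β,ξ′⟩ − Σ c_β⟨β,ξ′⟩ ≥ 0.

So k ≥ 0. As sections of −2K_Z, the σ_ζ vanish to order at least 2 along D. This proves (M2).

**Step 5: raising.** Suppose Z is marked, and put Z⁺ = P_α ×^B Z. Sections of −2K on Z⁺ correspond to regular maps f: P_α → H⁰(Z, −2K_Z) with

f(pb) = α(b)² b⁻¹f(p).

The three-dimensional simple P_α-module of highest weight 2α − 2ρ has lowest weight −2ρ. Let c(p) be the lowest coordinate of the image of its highest weight vector under p. Then

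c(bpb′) = (−2ρ)(b) c(p) (2α − 2ρ)(b′).

It follows that σ⁺_ζ(p) = c(p) σ_{p⁻¹ζ} defines sections on Z⁺ satisfying (M1).

They vanish on the fibre over the base point of P_α/B, since c vanishes on B. They also vanish on P_α ×^B D for every boundary divisor D of Z. So they vanish on every divisor outside the chart

𝔸¹ × Z° → Z⁺, (x₀,q) ↦ [u_α(x₀)ṡ_α, q].

On this chart c is a nonzero constant. By (4.1), the leading term of the new polynomial F⁺ in x₀ is a nonzero multiple of x₀²F. So (M3) holds.

Suppose α raises the orbit in question. The raising has type U, so Z⁺ maps birationally onto the next normalized orbit closure. The chart maps isomorphically onto its open orbit, and the marking descends. By (F5), this reaches every orbit. ∎

Since ζ₀ is fixed by u_{−α}(s), on the other chart (s,q) ↦ [u_{−α}(s), q] we have

(4.2) σ⁺_{ζ₀} = (nonzero constant) · (s∂_s)² ⊗ σ_{ζ₀}.

## 5. Normality and degeneration in minimal rank

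In this section X is affine and spherical, its open orbit has minimal rank, and Y is a B-orbit closure meeting that orbit. Fix a normal projective equivariant completion X̄. Let Z be the normalized closure of Y, with its marking.

**Proposition 5.1.** *Y is normal.*

*Proof.* We use descending induction on dim Y, starting with Y = X. Let Y ≠ X, let A = ℂ[Y], and let Ã be its normalization.

*(a) A is seminormal.* Let g ∈ Ã with g², g³ ∈ A, and suppose g ∉ A. Choose α raising Y. By induction P_αY is normal. Reduce modulo a large odd prime p, preserving these conditions.

Write σ_{ζ₀} = φω⁻² as in Corollary 2.3, and put π(f) = Tr(fφ^{(p−1)/2}). This operator preserves regularity on open subsets of Z. So π(1) is a constant, and it is nonzero by (2.1).

By (4.2), the same formula in the coordinates (s,t₁,…,tₙ) defines an operator π⁺ that preserves regularity on open subsets of Z⁺. On the fibre s = 0 it restricts to π.

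Now gᵖ ∈ A lifts to a regular function f on X. The function π⁺(f) is regular on the preimage of X in Z⁺. Since P_αY is normal, it is a regular function on P_αY. Its restriction to Y is π(gᵖ) = π(1)g. So g ∈ A, a contradiction.

*(b) Every component of the support of Ã/A is G-stable.* The components are P_α-stable whenever P_αY = Y. Suppose instead that α raises Y, and write Ind for induction from B to P_α.

We have R¹Ind A = 0, because A is a quotient of the G-module ℂ[X] and P_α/B is a curve. Also Ind Ã = ℂ[P_αY] ⊂ Ind A, by birationality and the induction hypothesis. Hence Ind(Ã/A) = 0.

Suppose a component C were raised by α. The submodule of Ã/A killed by the ideal of C has support C. The map P_α ×^B C → P_αC is proper and generically finite, with affine target. So this submodule has nonzero Ind, a contradiction.

*(c) Let X′ ⊂ Y be closed, irreducible and G-stable. Its reduced preimage in Spec Ã maps isomorphically to X′ over a dense open subset of X′.*

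The weight monoid of X′ is a face of that of X. Choose a highest weight vector f whose weight lies in the relative interior of this face. Let P = PᵘL be the stabilizer of ℂf, with L ⊃ T. The local structure theorem [K2] gives X_f ≅ Pᵘ × S, where S is an affine spherical L-variety. Write Y_f = Pᵘ × Y_S and X′_f = Pᵘ × S′.

The units of the weight monoid of S form a saturated sublattice Λ′ of Λ = Λ(X). They are characters of L, and ℂ[S′] = ℂ[Λ′].

An L-invariant valuation centred on S′ [K1] gives a linear form ξ on Λ_ℚ. It vanishes on Λ′, is positive on the other highest weights of ℂ[S], and is nonpositive on the simple roots Σ_S from (F4).

The Gram matrix of Σ_S has a nonnegative inverse. So we can add a nonnegative combination of the forms (γ,·), for γ ∈ Σ_S, to make ξ vanish on Σ_S. These forms vanish on Λ′ and are nonnegative on L-dominant weights. After scaling, we obtain an L-stable ℕ-grading of ℂ[S] with degree zero part ℂ[Λ′].

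The associated ℂ\*-action preserves each of the finitely many (B ∩ L)-orbits. It therefore acts on Y_S and on its normalization. The reduced preimage of S′ is Spec R₀, where R₀ is the degree zero part of the normalization of ℂ[Y_S].

The domain R₀ is finite over ℂ[Λ′], so U ∩ L acts trivially on it. It is thus spanned by eigenfunctions, at most one for each weight, with weights in Λ(Y_S) ∩ Λ′_ℚ.

Finally rk Y_S = rk Y = rk S. By (F1) and (F2), Λ(Y_S) = wΛ for some w in the Weyl group of L. Since w fixes Λ′, we get Λ(Y_S) ∩ Λ′_ℚ = Λ′. So R₀ = ℂ[Λ′], which proves (c).

*Conclusion.* By (a), the conductor 𝔠 is a radical ideal of Ã. If A ≠ Ã, let 𝔭 ⊂ A be a minimal prime of 𝔠. By (b) and (c), Ã_𝔭/𝔠_𝔭 is the residue field of A_𝔭. Hence Ã_𝔭 = A_𝔭, a contradiction. ∎

Call X *conical* if a central one-parameter subgroup of G defines an ℕ-grading of ℂ[X] with degree zero part ℂ.

**Proposition 5.2.** *If X is conical, then A = ℂ[Y] has a T-stable ℤ-filtration such that gr A is the algebra of a finitely generated saturated monoid. Any one prescribed T-eigenvector can be made to have monomial initial form.*

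*Proof.* By Proposition 5.1, A is the ring of regular functions on the preimage of X in Z. By Corollary 2.3, its initial algebra in(A) is a monoid algebra of the required kind.

Choose T-eigenvectors f_i, including the prescribed one, whose initial monomials generate in(A). Choose an integral weight vector η that selects these monomials from the f_i. Then in(A) ⊂ in_η(A). The coordinates are T-eigenfunctions, so both algebras are graded with the Hilbert function of A. Hence they are equal. ∎

## 6. Proof of Theorem A

First assume that X is affine and conical, and that Y has maximal rank and meets the open orbit. Put Λ = Λ(X).

**The contraction.** Let Σ′ ⊂ Σ consist of the elements that are not proportional to a root of G. Choose ξ: Λ → ℤ that vanishes on Σ′ and is positive on Σ∖Σ′. After adding a multiple of the degree, we may assume ξ is nonnegative on the weight monoid.

Filter ℂ[X] by the sums of the V(λ) with ξ(λ) ≤ k. The Rees algebra gives a flat family 𝒳 → 𝔸¹, with parameter τ and special fibre X′. Since ℂ[X′]^U ≅ ℂ[X]^U, the fibre X′ is a normal affine spherical variety [P]. Its tails are the tails of X killed by ξ. So its set of simple roots in (F4) is Σ′.

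**Lemma 6.1.** *The open orbit of X′ has minimal rank.*

*Proof.* Otherwise some simple root α raises an orbit closure of smaller rank to one of maximal rank, say w·X′. By (F2) and (F3), the root β = w⁻¹α lies in Λ_ℚ, and s_β ∈ W_(X′).

Every reflection in W_{X′} is conjugate to a simple one, and every element of W_{X′} is induced by an element of W. So some element of Σ′ is proportional to a root of G. This is a contradiction. ∎

Put c = codim Y and

W(Y) = {w ∈ W : ℓ(w) = c and w·Y = X}.

A simple reflection changes dimension by at most one. Hence W(Y) is the set of elements of minimal length in one coset W_(X)w.

**Lemma 6.2.** *W(Y) lies in a single coset W_(X′)w.*

*Proof.* Let Δ = {β ∈ Φ ∩ Λ_ℚ : s_β ∈ W_(X)}. This set is stable under W_(X). Its positive elements are positive multiples of positive roots of Φ_X. By (F4), every element of Σ∖Σ′ is proportional to an element of Δ.

Let w and xw belong to W(Y), so that x ∈ W_(X). By minimality of length, both w⁻¹ and (xw)⁻¹ preserve the sign of every root in Δ. Therefore x preserves Δ⁺ = Δ ∩ Φ⁺.

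If x|_Λ ≠ 1, then xγ is negative for some γ ∈ Σ, and necessarily γ ∈ Σ′. The reflection s_γ preserves Δ⁺, and x s_γ is shorter than x in W_X. By induction on length, x|_Λ ∈ W_{X′}. So x ∈ W_(X′) by (F4). ∎

**Lemma 6.3.** *The flat limit of Y in X′ is reduced, and is the closure of a B-orbit in the open G-orbit.*

*Proof.* Let 𝒴 ⊂ 𝒳 be the closure of Y × ℂ\*. Write its special fibre as a cycle Σ m_C [C].

The (B × ℂ\*)-rank of 𝒴 is rk X + 1. So each C has (B × ℂ\*)-rank at least rk X by (F6). This equals the B-rank of C, because C has a dense B-orbit. By (F1), C meets the open orbit of X′ and has maximal rank.

Let w have length c, and choose a reduced word for it. The associated proper map

P_{α₁} ×^B ⋯ ×^B P_{α_c} ×^B 𝒴 → 𝒳

has degree 1 if w ∈ W(Y), and degree 0 otherwise, by (F2) and (F3). The corresponding statement holds for each C in X′. Pushing forward the divisor of τ gives

Σ_{C : w ∈ W(C)} m_C = 1 if w ∈ W(Y), and 0 otherwise.

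Each W(C) is nonempty. So m_C = 1 and W(C) ⊂ W(Y) for every C. For w ∈ W(C) we have C = w⁻¹·X′. Lemma 6.2 now shows that there is only one C.

This C is normal, by Lemma 6.1 and Proposition 5.1. The special fibre is therefore an irreducible, generically reduced Cartier divisor in the variety 𝒴, with normal reduction. By Hironaka's lemma [H, III.9.12], it is reduced. ∎

**The conical case.** We have shown that gr_ξ ℂ[Y] = ℂ[C]. Apply Proposition 5.2 to C for the group G × ℂ\*, where ℂ\* acts through the ξ-grading.

Choose monomial generators of the resulting monoid algebra. Lift them to (T × ℂ\*)-eigenvectors in ℂ[C], and then to T-eigenvectors in ℂ[Y]. We obtain a graded presentation ℂ[Y] = ℂ[y₁,…,y_k]/I in which in_η(in_ξ I) defines the monoid algebra.

For large N this ideal equals in_{Nξ+η} I [St, Proposition 1.13], with the signs of the weights chosen consistently. So a single T-stable filtration gives the toric degeneration. Normality and rational singularities pass from the toric fibre to Y, as in [AB, Proposition 2.4].

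**The projective case.** Apply the conical case, for G × ℂ\*, to the cone over Y in Spec ⊕ₙH⁰(X,𝓛ⁿ). By (F1), we may replace the ambient cone by the cone over GY. Passing to cones raises both ranks by one.

Let A be the image of ⊕ₙH⁰(X,𝓛ⁿ) in ⊕ₙH⁰(Y,𝓛ⁿ). It is normal and has the required filtration. The larger ring is a domain that agrees with A in large degrees. It is therefore finite and birational over A, and so equals A. This proves (1).

**The affine case.** We may assume GY = X. Choose a finite-dimensional G-submodule E ⊂ ℂ[X] that contains 1 and generates the algebra. The normalization of ⊕ₙEⁿsⁿ ⊂ ℂ[X][s] defines a conical spherical (G × ℂ\*)-variety. In it, the open set s ≠ 0 is X × ℂ\*.

Degenerate the closure of Y × ℂ\*, arranging by Proposition 5.2 that s has monomial initial form. Invert the corresponding element of the Rees algebra and take the part of degree zero for the conical grading. This is a flat family with general fibre Y and toric special fibre.

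The two fibre rings are increasing unions of the degree n parts of the two cone rings. These parts have equal T-characters for each n, so the fibre rings are isomorphic as T-modules. This proves (2).

In both cases, normality and rational singularities pass from the cone to Y. ∎

## 7. Proof of Theorem C

Let G = SL₂³ × ℂ\* and O = (SL₂³/diag SL₂) × ℂ\*, with coordinate t on the last factor. This is a spherical space of rank 4.

Let X₁ be the normalized spectrum of the algebra generated by t and the entries of the matrices t³g_i g_j⁻¹. Let X be a normal projective equivariant completion of X₁. Let Y be the closure of the B-orbit of the base point. It has dimension 5 and rank 3.

On this orbit write g_i = diag(a_i, a_i⁻¹)u(x_i), with u(x) upper unitriangular. The generators restrict to

t,  t³a_i/a_j,  p_ij = t³a_i a_j(x_i − x_j).

Put w₁ = p₂₃a₁, w₂ = p₃₁a₂ and w₃ = p₁₂a₃. Then w₁ + w₂ + w₃ = 0. Inverting the p_ij shows that the normalization of Y contains an open subset (ℂ\*)³ × S, where

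ℂ[S] = ℂ[t, t³w_i/w_j] = ⨁_{n≥0} H⁰(ℙ¹, ⌊n/3⌋(P₁ + P₂ + P₃)) tⁿ

and P_i is the point w_i = 0.

The normal surface S has a star-shaped resolution graph with three branches of determinants (3,3,3). This is not a Platonic triple, so the vertex of S is not a quotient singularity.

Suppose Y or its normalization had a flat projective degeneration to a toric variety. In the first case Y would be normal, so it suffices to treat the second. Cut the family by three general very ample divisors. Near 0 we obtain a flat projective family of surfaces.

The special surface has only cyclic quotient singularities, since these are the singularities of a toric variety in codimension two. A general fibre meets (ℂ\*)³ × {vertex} transversally, so it has a singularity analytically isomorphic to that of S. But two-dimensional quotient singularities deform only to quotient singularities [EV]. This is a contradiction. ∎

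## References

- [AB] V. Alexeev, M. Brion, *Toric degenerations of spherical varieties*, Selecta Math. 10 (2004).
- [B1] M. Brion, *On orbit closures of spherical subgroups in flag varieties*, Comment. Math. Helv. 76 (2001); arXiv:math/9908094.
- [B2] M. Brion, *Multiplicity-free subvarieties of flag varieties*, arXiv:math/0211028.
- [BK] M. Brion, S. Kumar, *Frobenius Splitting Methods in Geometry and Representation Theory*, Birkhäuser, 2005.
- [C] P. Caldero, *Toric degenerations of Schubert varieties*, Transform. Groups 7 (2002).
- [EV] H. Esnault, E. Viehweg, *Two dimensional quotient singularities deform to quotient singularities*, Math. Ann. 271 (1985).
- [FFL] X. Fang, G. Fourier, P. Littelmann, *Essential bases and toric degenerations arising from birational sequences*, Adv. Math. 312 (2017).
- [GHKK] M. Gross, P. Hacking, S. Keel, M. Kontsevich, *Canonical bases for cluster algebras*, J. Amer. Math. Soc. 31 (2018).
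- [H] R. Hartshorne, *Algebraic Geometry*, Springer, 1977.
- [HT] X. He, J. F. Thomsen, *Geometry of B×B-orbit closures in equivariant embeddings*, arXiv:math/0510088.
- [Ka] K. Kaveh, *Crystal bases and Newton–Okounkov bodies*, Duke Math. J. 164 (2015).
- [KMM] K. Kaveh, C. Manon, T. Murata, *On degenerations of projective varieties to complexity-one T-varieties*, arXiv:1708.02698.
- [K1] F. Knop, *The Luna–Vust theory of spherical embeddings*, Proc. Hyderabad Conference on Algebraic Groups, 1991.
- [K2] F. Knop, *The asymptotic behavior of invariant collective motion*, Invent. Math. 116 (1994).
- [K3] F. Knop, *On the set of orbits for a Borel subgroup*, Comment. Math. Helv. 70 (1995).
- [K4] F. Knop, *Automorphisms, root systems, and compactifications of homogeneous varieties*, J. Amer. Math. Soc. 9 (1996).
- [Kn] A. Knutson, *Frobenius splitting, point-counting, and degeneration*, arXiv:0911.4941.
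- [L] Y. Liu, *Special valuations and automorphisms of affine log Calabi–Yau varieties*, arXiv:2609.22737.
- [LXZ] Y. Liu, C. Xu, Z. Zhuang, *Finite generation for valuations computing stability thresholds and applications to K-stability*, Ann. of Math. 196 (2022).
- [MPR] P.-L. Montagard, B. Pasquier, N. Ressayre, *Two generalizations of the PRV conjecture*, arXiv:1004.2119.
- [P] V. L. Popov, *Contraction of the actions of reductive algebraic groups*, Math. USSR-Sb. 58 (1987).
- [R] N. Ressayre, *Spherical homogeneous spaces of minimal rank*, Adv. Math. 224 (2010); arXiv:0909.0653.
- [St] B. Sturmfels, *Gröbner Bases and Convex Polytopes*, Amer. Math. Soc., 1996.
- [T] W. Thurston, *A norm for the homology of 3-manifolds*, Mem. Amer. Math. Soc. 59 (1986).
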